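\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The complete propagator of a massive particle of any spin in the principal series of the Lorentz group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We evaluate the transition amplitude of a massive particle of arbitrary spin between any two eigenstates of the Casimir operators of the Lorentz group. The whole dependence on the spin is carried by one Wilson polynomial of a second-order differential operator. For timelike intervals every partial wave is an explicit finite sum of Macdonald functions. For general intervals, and in any dimension, the amplitude is a finite sum of one-fold Barnes integrals. The spin independence which Frick found for the diagonal amplitude at spin 1/2 holds for all spins when the two light-cone vectors coincide, and only then.
\end{abstract}

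In \cite{Frick1,Frick2} Frick described the motion of a massive particle by the matrix elements of a translation between states labelled by the Lorentz Casimir operators $C_1$, $C_2$ and a light-like vector $n$. He took equal labels in the two states, and obtained for spin 0 and spin 1/2 the same integral over the mass shell. Later he admitted unequal labels, and in four dimensions he evaluated the lowest term of a Legendre expansion for spin 0 and $n=n'$ \cite{Frick3}. The integral which occurs for $n=n'$ is now known in closed form as the massive conformal primary wave function \cite{PSS}. For particles with spin, the infinitesimal translations are known as difference operators \cite{CLS,LZ,Nar}. Finite translations were considered by Iacobacci and Nguyen \cite{IN}, who decomposed the particle states in any dimension and identified the kernel for a massive scalar as a three-point function with one leg in position space. We know of no evaluation of this kernel for arbitrary spin and arbitrary labels, although it is needed to propagate a wave packet.

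Here we carry out this evaluation. We first show that the amplitude for spin $s$ follows from that for the lowest admissible spin by the action of a Wilson polynomial, Eq.~(\ref{spin}). We then compute it for arbitrary $n$ and $n'$, Eq.~(\ref{cone}). The main result is Eq.~(\ref{main}), which gives the propagator for a timelike interval, for every spin and in every partial wave, with no integral and no infinite sum left. At the end we extend (\ref{cone}) to any dimension and any representation of the rotation group.

Let us recall the setting. We put $\hbar=c=m=1$, $p_0=\sqrt{1+{\bf p}^2}$ and $px=p_0x_0-{\bf p}\cdot{\bf x}$. In the generalized Heisenberg picture of \cite{Frick1} the transition through the interval $x=x_2-x_1$ is effected by $S(x)$, which in the momentum representation is multiplication by $e^{-ipx}$. We write
\begin{equation}
\label{tube}
y=ix,\qquad \beta=\sqrt{y^2},\qquad {\rm Re}\,\beta>0,
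\end{equation}
and work in the tube where ${\rm Re}\,y$ lies in the open forward cone. There all momentum integrals converge absolutely and are analytic in $y$. For real $x$ the operator $S(x)$ is the strong limit taken along $y=ix+(\epsilon,{\bf 0})$, $\epsilon\to+0$. Its kernel is therefore the limit of the kernels in the tube wherever this limit is locally uniform in the labels. In the limit, $\beta=\sqrt{-x^2}$ for spacelike $x$ and $\beta=i\,{\rm sgn}(x_0)\sqrt{x^2}$ for timelike $x$.

For a spinor $\eta\neq0$ and a momentum $p$ define the matrices
\begin{equation}
u(\eta)=\frac{1}{|\eta|}\begin{pmatrix}\eta_1&-\bar\eta_2\\ \eta_2&\bar\eta_1\end{pmatrix},\qquad
h_p=(p_0+\vec\sigma\cdot{\bf p})^{1/2}.
\end{equation}
A unit spinor $\xi$ determines the light-cone vector $n=(1,\xi^\dagger\vec\sigma\xi)$, and $|h_p^{-1}\xi|^2=pn$. Let $D^s$ be the spin $s$ representation of $SU(2)$ in its standard basis $|\lambda\rangle$, with $D^{1/2}(u)=u$. The functions
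\begin{equation}
\label{zeta}
\zeta_\lambda({\bf p};\alpha,\xi)=\frac{(pn)^{-1+i\alpha}}{(2\pi)^{3/2}}\,D^s\big(u(h_p^{-1}\xi)\big)|\lambda\rangle,\qquad \alpha>0,\quad\lambda=-s,\dots,s,
\end{equation}
belong to the eigenvalues $C_1=1+\alpha^2-\lambda^2$ and $C_2=\alpha\lambda$. They are complete and orthogonal with respect to the measure $(\alpha^2+\lambda^2)\,d\alpha\,d\omega_{\bf n}$ \cite{Shapiro,CZ,Joos}. For $s=1/2$ they are the functions of \cite{Frick2}. The amplitude to be found is
\begin{equation}
\label{G}
G^{(s)}(y)=\int\frac{d{\bf p}}{p_0}\,\rho_s(p)\,e^{-py},\qquad
\rho_s(p)=\zeta^\dagger_\lambda({\bf p};\alpha,\xi)\,\zeta_{\lambda'}({\bf p};\alpha',\xi').
\end{equation}
Below $K_\mu$ is the Macdonald function, $(a)_r=a(a+1)\cdots(a+r-1)$, and
\begin{gather}
k_\pm=|\lambda\pm\lambda'|,\qquad \omega_\pm=\alpha\pm\alpha',\qquad a_\pm=\tfrac12(1+k_\pm+i\omega_\pm),\notag\\
\Lambda=\max(|\lambda|,|\lambda'|)=\tfrac12(k_++k_-),\label{notation}\\
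\Delta=a_-+a_+=1+\Lambda+i\alpha,\qquad \Delta'=a_-+\bar a_+=1+\Lambda-i\alpha'.\notag
\end{gather}
Thus $\Lambda$ is the lowest spin for which both states exist.

We begin with the dependence on the spin. Since $\det h_p=1$, multiplication of the two matrices gives
\begin{equation}
\label{U}
u(h_p^{-1}\xi)^{-1}u(h_p^{-1}\xi')=\frac{1}{\sqrt{(pn)(pn')}}\begin{pmatrix}p\varepsilon&-\bar B\\ B&p\bar\varepsilon\end{pmatrix},
\end{equation}
where $\varepsilon=(\xi^\dagger\xi',\xi^\dagger\vec\sigma\xi')$ and $B=\xi_1\xi_2'-\xi_2\xi_1'$. By the Fierz identity,
\begin{equation}
\label{null}
\varepsilon^2=\varepsilon n=\varepsilon n'=0,\qquad nn'=2|B|^2 .
\end{equation}
Put $\varepsilon_*=\varepsilon$ for $\lambda+\lambda'\ge0$ and $\varepsilon_*=\bar\varepsilon$ otherwise. Put $B_*=B$ for $\lambda\le\lambda'$ and $B_*=-\bar B$ otherwise. The expression of $D^s_{\lambda\lambda'}$ through a Jacobi polynomial, applied to (\ref{U}), reads
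\begin{gather}
\rho_s=g_s\;{}_2F_1(\Lambda-s,\Lambda+s+1;1+k_-;z)\,\rho_\Lambda,\qquad z=\frac{nn'}{2(pn)(pn')},\label{rho}\\
\rho_\Lambda=\frac{1}{(2\pi)^3}\binom{2\Lambda}{k_-}^{1/2}\frac{B_*^{k_-}(p\varepsilon_*)^{k_+}}{(pn)^{\Delta}(pn')^{\Delta'}},\qquad
g_s=\left[\frac{(2\Lambda+1)_{s-\Lambda}(1+k_-)_{s-\Lambda}}{(s-\Lambda)!\,(1+k_+)_{s-\Lambda}}\right]^{1/2}.\label{seed}
\end{gather}

Let $L=-\nabla^2-1$, where $\nabla^2$ is the Laplace--Beltrami operator of the mass shell. If a function $\Phi$ of the four-vector $p$ is homogeneous of degree $-N$, then $\Box_p\Phi=[L+(N-1)^2]\Phi$ at $p^2=1$. The function $z^r\rho_\Lambda$, as written above, is homogeneous with $N-1=2(a_-+r)$. By (\ref{null}), only the term in which one derivative acts on $pn$ and the other on $pn'$ survives in $\Box_p(z^r\rho_\Lambda)$. Hence
\begin{equation}
\label{shift}
\big[\tfrac14L+(a_-+r)^2\big]\,z^r\rho_\Lambda=(\Delta+r)(\Delta'+r)\,z^{r+1}\rho_\Lambda .
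\end{equation}
In terms of the polynomials
\begin{equation}
\label{phi}
\phi^\pm_r(\nu^2)=\prod_{l=0}^{r-1}\big[\tfrac14\nu^2+(a_\pm+l)^2\big]=(a_\pm+\tfrac{i\nu}2)_r\,(a_\pm-\tfrac{i\nu}2)_r
\end{equation}
this says that $\phi_r^-(L)\rho_\Lambda=(\Delta)_r(\Delta')_r\,z^r\rho_\Lambda$. Substitution in (\ref{rho}) gives $\rho_s=R_s(L)\rho_\Lambda$, where
\begin{equation}
\label{R}
R_s(\nu^2)=g_s\;{}_4F_3\!\left(\begin{matrix}\Lambda-s,\ \Lambda+s+1,\ a_-+\frac{i\nu}2,\ a_--\frac{i\nu}2\\ 1+k_-,\ \Delta,\ \Delta'\end{matrix};1\right).
\end{equation}
Up to normalization, this is the Wilson polynomial \cite{Wilson} of degree $s-\Lambda$ in $\nu^2/4$ with the parameters $a_-,\bar a_-,a_+,\bar a_+$. (The idea of turning Jacobi polynomials into Wilson polynomials by a spectral transform is Koornwinder's \cite{Koo}.)

Direct differentiation gives $Le^{-py}={\cal D}e^{-py}$, with ${\cal D}$ defined below. We may integrate by parts in (\ref{G}), because $\rho_\Lambda$ and its derivatives grow at most like powers of $p_0$. We thus have, for every spin and all labels,
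\begin{equation}
\label{spin}
G^{(s)}=R_s({\cal D})\,G^{(\Lambda)},\qquad {\cal D}=y^2-\Big(1+y^\mu\frac{\partial}{\partial y^\mu}\Big)^2 .
\end{equation}

Next we perform the momentum integral. For later use we do this in $d+2$ space-time dimensions, the physical case being $d=2$. Let ${\rm Re}\,\delta>0$ and ${\rm Re}\,\delta'>0$. Let $H$ be a homogeneous polynomial of degree $k$ such that $\Box H=0$ and $H(p+tn+t'n')=H(p)$ for all $t,t'$. Put
\begin{equation}
\label{F}
F_\mu(\beta^2)=\beta^{-\mu}K_\mu(\beta)=\frac12\int_0^\infty dv\,v^{\mu-1}e^{-v\beta^2/2-1/(2v)} .
\end{equation}
The integral of $e^{-pY}$ over the mass shell is $2(2\pi)^{d/2}F_{d/2}(Y^2)$. Since $H$ is harmonic and $F_\mu'=-F_{\mu+1}/2$, we have $H(-\partial_Y)F_\mu(Y^2)=H(Y)F_{\mu+k}(Y^2)$.

Take first a real $y$ in the forward cone. Write $(pn)^{-\delta}=\Gamma(\delta)^{-1}\int_0^\infty t^{\delta-1}e^{-t\,pn}dt$, and likewise for $n'$. Then $Y=y+tn+t'n'$, so that
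\[
H(Y)=H(y),\qquad Y^2=\beta^2+2t\,ny+2t'\,n'y+2tt'\,nn' .
\]
For $n\ne n'$ insert (\ref{F}) and
\[
e^{-vtt'nn'}=\int_{c-i\infty}^{c+i\infty}\frac{d\tau}{2\pi i}\,\Gamma(-\tau)\,(vtt'\,nn')^\tau,\qquad -\min({\rm Re}\,\delta,{\rm Re}\,\delta')<c<0 .
\]
The multiple integral converges absolutely. The integrations over $t$, $t'$ and $v$ give
\begin{equation}
\label{master}
\int\frac{d{\bf p}}{p_0}\,\frac{H(p)\,e^{-py}}{(pn)^{\delta}(pn')^{\delta'}}=2(2\pi)^{d/2}H(y)\,I_{d/2+k}(\delta,\delta'),
\end{equation}
where, with $\gamma=\delta+\delta'-\mu$ and principal values of all powers,
\begin{equation}
\label{I}
I_\mu(\delta,\delta')=\int_{c-i\infty}^{c+i\infty}\frac{d\tau}{2\pi i}\,
\frac{\Gamma(-\tau)\Gamma(\delta+\tau)\Gamma(\delta'+\tau)}{\Gamma(\delta)\Gamma(\delta')}\,
\frac{(nn')^\tau\,\beta^{\gamma+\tau}K_{\gamma+\tau}(\beta)}{(ny)^{\delta+\tau}(n'y)^{\delta'+\tau}} .
\end{equation}
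For $n=n'$ no integral over $\tau$ is needed, and $I_\mu=(ny)^{-\delta-\delta'}\beta^\gamma K_\gamma(\beta)$.

To continue (\ref{I}) in $y$ we use the series
\begin{equation}
\label{series}
K_\kappa(\beta)=\frac12\sum_{l\ge0}\frac{(-1)^l}{l!}\Big[\Gamma(\kappa-l)(\beta/2)^{2l-\kappa}+\Gamma(-\kappa-l)(\beta/2)^{2l+\kappa}\Big],
\end{equation}
in which $|\Gamma(\pm\kappa-l)|\le|\Gamma(\pm\kappa)|$ for $|{\rm Im}\,\kappa|\ge1$. Let $\psi=\arg(ny)+\arg(n'y)$ and $\theta=\max(|\psi|,|\psi-2\arg\beta|)$. By Stirling's formula, the integrand of (\ref{I}) is bounded at infinity by a power of $|\tau|$ times $e^{-(2\pi-\theta)|\tau|}$. In the tube $\theta<2\pi$. At a real $x$ with $x^2(nx)(n'x)\neq0$ we have $\theta\le\pi$, because $\arg\beta=0$ for spacelike $x$ and $\psi=2\arg\beta$ for timelike $x$. The integral therefore converges locally uniformly in the tube and up to these boundary points.

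By (\ref{null}) we may take $H=(p\varepsilon_*)^{k_+}$. Equations (\ref{rho}), (\ref{seed}) and (\ref{master}) then give, in the tube and for real $x$ with $x^2(nx)(n'x)\ne0$,
\begin{multline}
\label{cone}
G^{(s)}=\frac{g_s}{2\pi^2}\binom{2\Lambda}{k_-}^{1/2}B_*^{k_-}(y\varepsilon_*)^{k_+}\\
\times\sum_{r=0}^{s-\Lambda}\frac{(\Lambda-s)_r(\Lambda+s+1)_r}{r!\,(1+k_-)_r}\Big(\frac{nn'}2\Big)^r I_{1+k_+}(\Delta+r,\Delta'+r).
\end{multline}
For $\xi=\xi'$ one has $B=0$ and $\varepsilon=n$, and (\ref{cone}) reduces for every spin to
\begin{equation}
\label{diag}
G^{(s)}=\frac{\delta_{\lambda\lambda'}}{2\pi^2}\,\frac{\beta^{1+i\omega_-}K_{1+i\omega_-}(\beta)}{(ny)^{2+i\omega_-}} .
\end{equation}
This is the scalar function of \cite{PSS}, and the result of \cite{Frick2} is the case $s=1/2$, $\alpha=\alpha'$. For $n\neq n'$, on the other hand, $z$ is not constant and the polynomials in (\ref{rho}) have different degrees. Since the Laplace transform is injective, the amplitudes $G^{(\Lambda)},G^{(\Lambda+1)},\dots$ are then linearly independent functions of $y$. The spin thus drops out exactly when $n=n'$.

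For timelike intervals the remaining integral can be removed. By Lorentz covariance it suffices to take $y=(\beta,{\bf 0})$, so that $\beta=it$ for a real time $t$. Rotational invariance gives the expansion
\begin{equation}
\label{pw}
G^{(s)}=\sum_{j=\Lambda,\Lambda+1,\dots}\frac{2j+1}{4\pi}\,G^{(s)}_j(\beta)\,D^j_{\lambda\lambda'}\big(u(\xi)^{-1}u(\xi')\big),
\end{equation}
where $G_j^{(s)}$ is the propagator for total angular momentum $j$. The functions
\[
Y_{j\mu}(\eta)=\sqrt{\frac{2j+1}{4\pi}}\;|\eta|^{-2+2i\alpha}D^j_{\mu\lambda}(u(\eta))
\]
are orthonormal on $|\eta|=1$ with respect to $d\omega_{\bf n}$. They form a basis of the unitary principal series representation $T(g)Y(\eta)=Y(g^{-1}\eta)$ of $SL(2,{\mathbb C})$. Let $Y'_{j\mu}$ and $T'$ correspond to $\alpha',\lambda'$, and define in terms of the matrix elements
\begin{equation}
\label{f}
f_{js}(g)=\frac{1}{(2j+1)(2s+1)}\sum_{\mu,\kappa}\overline{T_{j\mu,s\kappa}(g)}\;T'_{j\mu,s\kappa}(g).
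\end{equation}
The component $\kappa$ of (\ref{zeta}) is $[2\pi^2(2s+1)]^{-1/2}\,(T(h_p)Y_{s\kappa})(\xi)$. Hence
\begin{equation}
\label{proj}
\frac1{2j+1}\sum_\mu\int d\omega_{\bf n}\,d\omega_{{\bf n}'}\,Y_{j\mu}(\xi)\,\rho_s(p)\,\overline{Y'_{j\mu}(\xi')}=\frac{f_{js}(h_p)}{2\pi^2}.
\end{equation}
Rotations act on each multiplet by the same matrices in $T$ and $T'$, so $f_{js}$ is invariant under left and right multiplication by $SU(2)$. It is therefore determined by its values at $g=e^{\chi\sigma_3/2}$, and it is an even real-analytic function of the rapidity $\chi$. From (\ref{G}), (\ref{pw}) and (\ref{proj}),
\begin{equation}
\label{Gf}
G_j^{(s)}(\beta)=\frac2\pi\int_0^\infty d\chi\,\sinh^2\!\chi\;e^{-\beta\cosh\chi}f_{js}(\chi).
\end{equation}

The relation $\rho_s=R_s(L)\rho_\Lambda$ and (\ref{proj}) give $f_{js}=R_s(L)f_{j\Lambda}$, where now $Lf=-(f\sinh\chi)''/\sinh\chi$. Unitarity gives $f_{js}(g)=\overline{f_{sj}(g^{-1})}$, that is $f_{js}=\bar f_{sj}$ as functions of $\chi$. If $\bar R_j$ denotes the polynomial with conjugate coefficients, it follows that
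\begin{equation}
\label{RR}
f_{js}=\bar R_j(L)R_s(L)f_{\Lambda\Lambda}.
\end{equation}

To find $f_{\Lambda\Lambda}$ we use Wilson's theorem \cite{Wilson}, which holds when the four parameters have positive real parts and occur in conjugate pairs. For our parameters it states that the $R_s$ are orthogonal on $0<\nu<\infty$ with respect to the weight
\begin{equation}
\label{w}
w(\nu)=\frac{(2\Lambda+1)!\;\nu\sinh\pi\nu\;\Gamma_-(\nu)\Gamma_+(\nu)}{4\pi^2\,k_-!\,k_+!\,|\Gamma(\Delta)\Gamma(\Delta')|^2},\quad
\Gamma_\pm(\nu)=\big|\Gamma(a_\pm+\tfrac{i\nu}2)\Gamma(a_\pm-\tfrac{i\nu}2)\big|^2,
\end{equation}
and that $\int_0^\infty w\,d\nu=1$. Let $\varphi_\nu=\sin\nu\chi/(\nu\sinh\chi)$, so that $L\varphi_\nu=\nu^2\varphi_\nu$ and $\varphi_\nu(0)=1$.

Compare the two functions $(2\Lambda+1)f_{\Lambda\Lambda}$ and $\int_0^\infty w\varphi_\nu\,d\nu$. The second is also even and real-analytic, since $w$ decreases exponentially. Both satisfy $(R_s(L)f)(0)=\delta_{s\Lambda}$ for all $s$: the first by (\ref{RR}) and (\ref{f}) at $g=1$, the second by orthogonality. The $R_s$ span all polynomials, so the numbers $(L^lf)(0)$ are the same for the two functions. Up to sign, these numbers are the odd derivatives at the origin of the odd function $f\sinh\chi$. The two functions thus coincide, and
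\begin{equation}
\label{product}
f_{js}(\chi)=\frac1{2\Lambda+1}\int_0^\infty d\nu\,w(\nu)\,\bar R_j(\nu^2)R_s(\nu^2)\,\varphi_\nu(\chi).
\end{equation}
This is the spherical part of the Clebsch--Gordan series for two principal series representations. The coefficients of that series are known \cite{KV,BR}; we have derived (\ref{product}) directly in order to have it in the form needed here. Integration by parts gives $\int_0^\infty\sinh^2\!\chi\,e^{-\beta\cosh\chi}\varphi_\nu\,d\chi=K_{i\nu}(\beta)/\beta$. Hence, for $\beta>0$,
\begin{equation}
\label{KL}
G_j^{(s)}(\beta)=\frac{2}{\pi(2\Lambda+1)}\int_0^\infty d\nu\,w(\nu)\,\bar R_j(\nu^2)R_s(\nu^2)\,\frac{K_{i\nu}(\beta)}{\beta}.
\end{equation}

This integral can be done because $k_\pm$ are integers. Define
\begin{equation}
q_\pm(\nu^2)=\prod_{l=1}^{k_\pm}\big[\tfrac14\nu^2+(a_\pm-l)^2\big],\qquad
\Pi(\alpha)=\prod_{l=-\Lambda}^{\Lambda}(\alpha+il),
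\end{equation}
and $c_\pm=(-1)^{k_\pm}\cosh\pi\omega_\pm$. Note that $c_+\ne c_-$ for $\alpha,\alpha'>0$. Since $\bar a_\pm=1+k_\pm-a_\pm$, the reflection formula for the gamma function gives
\begin{equation}
\label{refl}
(\cosh\pi\nu+c_\pm)\,\Gamma_\pm=2\pi^2q_\pm,\qquad
|\Gamma(\Delta)\Gamma(\Delta')|^2=\frac{2\pi^2(-1)^{k_+}\Pi(\alpha)\Pi(\alpha')}{c_+-c_-}.
\end{equation}
The first relation implies $(c_+-c_-)\Gamma_-\Gamma_+=2\pi^2(q_+\Gamma_--q_-\Gamma_+)$. The weight therefore splits into two terms:
\begin{equation}
\label{split}
\frac{w(\nu)}{2\Lambda+1}=\frac{(-1)^{k_+}}{4\pi^2\,\Pi(\alpha)\Pi(\alpha')}\binom{2\Lambda}{k_-}\,\nu\sinh\pi\nu\,\big[q_+\Gamma_--q_-\Gamma_+\big].
\end{equation}

Introduce the functions
\begin{equation}
\label{E}
E_r^\pm(\beta)=(k_\pm+r)!\,(\beta/2)^{k_\pm+r}K_{i\omega_\pm+r}(\beta).
\end{equation}
Formula 6.576.4 of \cite{GR} gives $\int_0^\infty E_0^\pm K_{i\nu}\,d\beta=\Gamma_\pm(\nu)/4$. The function $E_0^\pm$ is smooth, at most logarithmic at the origin and exponentially small at infinity. The Kontorovich--Lebedev inversion formula \cite{Leb} therefore applies and yields
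\begin{equation}
\label{inv}
\int_0^\infty d\nu\,\nu\sinh\pi\nu\;\Gamma_\pm(\nu)\,\frac{K_{i\nu}(\beta)}\beta=2\pi^2E^\pm_0(\beta).
\end{equation}
On functions of $\beta$ we have ${\cal D}=\beta^2-(1+\beta\partial_\beta)^2$. Bessel's equation and $\beta K_\mu'=\mu K_\mu-\beta K_{\mu+1}$ give
\begin{equation}
\label{ladder}
\big[{\cal D}+(\mu+N+1)^2\big]\beta^NK_\mu=2(N+1)\,\beta^{N+1}K_{\mu+1}.
\end{equation}
For $N=-1$ this shows that $K_{i\nu}/\beta$ is an eigenfunction of ${\cal D}$ with eigenvalue $\nu^2$. For $N=k_\pm+r$ and $\mu=i\omega_\pm+r$ it shows by induction that $\phi_r^\pm({\cal D})E_0^\pm=E_r^\pm$.

We may differentiate (\ref{inv}) under the integral sign. Indeed, $\sinh\pi\nu\,\Gamma_\pm$ grows like a power of $\nu$, while by (\ref{series}) $K_{i\nu}$ and its derivatives decrease like $e^{-\pi\nu/2}$ up to powers. Thus a factor $\phi_r^\pm(\nu^2)$ in the integrand of (\ref{inv}) replaces $E_0^\pm$ by $E_r^\pm$.

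It remains to expand the polynomial $\bar R_jR_sq_\mp$, of degree $j+s-k_\pm$, as $\sum_rQ_r^\pm\phi_r^\pm$. By (\ref{phi}) this is Newton interpolation at the distinct points $\nu^2/4=-(a_\pm+l)^2$. The coefficients are the divided differences
\begin{equation}
\label{Q}
Q_r^\pm=\sum_{l=0}^r\frac{(-1)^l\,(2a_\pm+2l)}{l!\,(r-l)!\,(2a_\pm+l)_{r+1}}\;\big(\bar R_jR_sq_\mp\big)\Big|_{\nu^2=-4(a_\pm+l)^2}.
\end{equation}
Combining (\ref{KL}), (\ref{split}) and (\ref{inv}), we arrive at the propagator for any spin $s$, any angular momentum $j\ge\Lambda$ and any $\alpha,\lambda,\alpha',\lambda'$:
\begin{equation}
\label{main}
\boxed{\;G_j^{(s)}=\frac{(-1)^{k_+}}{\pi\,\Pi(\alpha)\Pi(\alpha')}\binom{2\Lambda}{k_-}
\left[\sum_{r=0}^{j+s-k_-}Q_r^-E_r^-(\beta)-\sum_{r=0}^{j+s-k_+}Q_r^+E_r^+(\beta)\right].\;}
\end{equation}
Both sides are analytic for ${\rm Re}\,\beta>0$. The right side has a limit at $\beta=it$, $t\ne0$, locally uniformly in $\alpha,\alpha'$, so (\ref{main}) also holds for every real time $t\neq0$.

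By the recurrence relation for $K_\mu$, the result involves only the four functions $K_{i\omega_\pm}(it)$ and $K_{1+i\omega_\pm}(it)$, whatever the values of $s$ and $j$. Their coefficients are polynomials in $t$ and rational functions of $\alpha,\alpha'$. Finite Bessel sums of a similar kind were found by Gr\"unbaum and Iliev for certain heat kernels on the integers \cite{GI}.

For $s=j=0$, Eq.~(\ref{main}) is $[K_{i\omega_-}(\beta)-K_{i\omega_+}(\beta)]/(\pi\alpha\alpha')$, as one also finds directly from (\ref{Gf}) with $f_{00}=\varphi_\alpha\varphi_{\alpha'}$. For the fermion of \cite{Frick2}, with $s=j=1/2$ and $\lambda=\lambda'$, it gives
\begin{equation}
\label{half}
G^{(1/2)}_{1/2}=\frac{(\frac12+i\alpha)(\frac12-i\alpha')K_{i\omega_-}(\beta)+\frac\beta2\big[K_{i\omega_+}(\beta)-K_{1+i\omega_-}(\beta)\big]}{\pi(\alpha^2+\frac14)(\alpha'^2+\frac14)}.
\end{equation}
The amplitude for $\lambda=-\lambda'$ is (\ref{half}) with $\alpha'$ replaced by $-\alpha'$. The label $\lambda$ therefore changes in free motion, although this cannot be seen at $n=n'$.

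Finally, consider $d+2$ space-time dimensions, $d\ge2$. Let $D$ be any irreducible unitary representation of $Spin(d+1)$, mixed symmetry included, and let $s$ be the largest eigenvalue of the generator of a plane rotation. The states (\ref{zeta}) become
\begin{equation}
\zeta=(2\pi)^{-(d+1)/2}(pn)^{-d/2+i\alpha}D\big(u(h_p^{-1}b)\big)v .
\end{equation}
Here $h_p$ is the pure boost and $b$ is a Lorentz transformation taking $(1,{\bf 0},1)$ to $n$. The element $u(g)$ is the compact factor of $g$ in the Iwasawa decomposition attached to the ray of $(1,{\bf 0},1)$, and $v$ lies in an irreducible $Spin(d)$ subspace. If $n$ and $n'$ are not parallel, covariance allows us to take $b=1$ and for $b'$ a fixed rotation through $\pi$, with $n'=(1,{\bf 0},-1)$. Writing $p=(p_0,{\bf q},p_{d+1})$, we then have $(pn)(pn')=1+{\bf q}^2$.

The Iwasawa decompositions of $h_p^{-1}$ attached to $n$ and to $n'$ both take place in the subgroup acting on the span of $p,n,n'$. They can therefore be read off from (\ref{U}) with $\xi=(1,0)$, $\xi'=(0,1)$. This gives $u(h_p^{-1})^{-1}u(h_p^{-1}b')=O_{\bf q}\,b'$, where $O_{\bf q}$ turns the last axis towards ${\bf q}$ through the angle $2\arctan|{\bf q}|$.

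The function $(1+{\bf q}^2)^s\,v^\dagger D(O_{\bf q}b')v'$ is smooth in ${\bf q}$. On each line ${\bf q}=t{\bf e}$, $|{\bf e}|=1$, it is a combination of the polynomials $(1-it)^{s+\mu}(1+it)^{s-\mu}$, $\mu=-s,\dots,s$. It thus equals its Taylor polynomial of degree $2s$, and has a unique expansion
\begin{equation}
(1+{\bf q}^2)^s\,v^\dagger D(O_{\bf q}b')v'=\sum_{k+2r\le2s}H_{kr}({\bf q})\,(1+{\bf q}^2)^r
\end{equation}
in homogeneous harmonic polynomials $H_{kr}$ of degree $k$. Each term is of the form (\ref{master}). With $y=(y_0,{\bf y}_\perp,y_{d+1})$ we obtain, in the same domain as (\ref{cone}),
\begin{equation}
G=\frac{2}{(2\pi)^{d/2+1}}\sum_{k+2r\le2s}H_{kr}({\bf y}_\perp)\,I_{d/2+k}\big(\tfrac d2+s-r+i\alpha,\ \tfrac d2+s-r-i\alpha'\big).
\end{equation}
For $b=b'$ the two matrices $D$ cancel, and (\ref{master}) gives
\begin{equation}
G=\frac{2\,v^\dagger v'}{(2\pi)^{d/2+1}}\;\frac{\beta^{d/2+i\omega_-}K_{d/2+i\omega_-}(\beta)}{(ny)^{d+i\omega_-}} .
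\end{equation}
For coinciding light-cone vectors, every massive particle in every such dimension thus has the amplitude of a scalar.

\end{document}
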